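\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[normalem]{ulem}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tra}{\mathrm{tra}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BGN}{\mathcal{B}\mathcal{G}_{N}}
\newcommand{\GTor}{G\text{-}\mathrm{Tor}}
\newcommand{\GTorN}{\widehat{G\text{-}\mathrm{Tor}_{N}}}
\newcommand{\tF}{\tilde{F}}

\title{Surface holonomy for covering 2-groups by path lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

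\begin{abstract}
Parzygnat showed that surface holonomy with values in a covering 2-group is
locally the class of a path of ordinary holonomies. His proof passes through
the classification of smooth 2-functors by differential forms. We give a
proof of a few lines that uses only the uniqueness of path lifting. By lifting
ordinary holonomy to the covering group, we also write local surface holonomy
as a ratio of two boundary terms, from which its functoriality and smoothness
can be read off. Finally, we give a short proof that holonomy along spheres is
gauge invariant for every 2-group, and we apply it to magnetic monopoles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and overview}

A connection assigns group elements to paths, and a higher connection also
assigns them to surfaces. Schreiber and Waldorf describe the first kind of
assignment as a functor on thin homotopy classes of paths \cite{SW1} and the
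second as a 2-functor \cite{SW2,SW3,SW4}. In general the value on a surface is
an iterated ordered integral, which is hard to evaluate. In the theory of
monopoles there is a much easier recipe: sweep out a sphere by loops, and take
the homotopy class of the resulting loop of holonomies \cite{GNO,CT}.

The main theorem of Parzygnat's paper \cite[Theorem 4.18 and Corollary
4.19]{Pa} says that the two agree when the structure 2-group comes from a
covering $H\to G$ of Lie groups. More precisely, every smooth strict 2-functor
into such a 2-group is the \emph{path-curvature 2-functor} of a unique smooth
functor. His proof has two ingredients. First he shows, through explicit
homotopies and an analysis of plots, that the path-curvature construction
gives a smooth 2-functor. Then he compares differential forms and applies the
bijection between smooth 2-functors and forms, which is the main theorem of
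\cite{SW2}.

Our proof needs neither ingredient. If a surface is swept out gradually, the
surface holonomy of the part swept so far moves continuously in $H$. The
source-target condition prescribes its image in $G$, and a path in $G$ has only
one lift starting at the identity. This is the whole argument. The same
principle, applied to paths in place of surfaces, gives the converse.

Several related ideas are already in the literature. Initial segments of a
path are used in \cite{SW1} to recover a functor from its 1-form. A 2-functor
given by a ratio of boundary holonomies appears in \cite{SW2} as the
\emph{derivative} of a functor, with structure crossed module $\id:G\to G$.
Faria Martins and Picken \cite{MP1} considered covering crossed modules and
the $U(1)$ monopole before \cite{Pa}. They also proved that the holonomy of an
embedded sphere is well defined up to the action of $G$ \cite{MP1,MP2}, and
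Section \ref{sec:spheres} uses their idea of carrying the marking along a
homotopy. Recently, Bastien \cite[Section 3.6]{Ba} expressed the flux of
\cite{Pa} through a lift of the equatorial transition function. We have not
found the proofs of Theorems \ref{thm:main} and \ref{thm:boundary} in the
literature, although they use nothing beyond elementary covering space theory.

\subsection{Outline and main results}

The results are as follows. Statement numbers in \cite{Pa} refer to the arXiv
text.

\begin{itemize}
\item
Section \ref{sec:main} proves the main theorem of \cite{Pa} in full
(Theorem \ref{thm:main}). The proof depends only on the definitions.

\item
Section \ref{sec:converse} proves the converse, with a formula involving only
the boundary of a surface (Theorem \ref{thm:boundary}). It then deduces the
global construction of \cite[Theorem 4.13 and Corollary 4.17]{Pa}
(Corollary \ref{cor:global}).

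\item
Section \ref{sec:spheres} proves the gauge invariance theorem
\cite[Theorem 3.41]{Pa} for arbitrary 2-groups (Theorem \ref{thm:spheres}) and
treats magnetic flux. The proof of that theorem is independent of Sections
\ref{sec:main} and \ref{sec:converse}.
\end{itemize}

\subsection{Conventions}

We use the definitions of \cite{SW2,Pa}. A \emph{path} in a manifold $X$ is a
smooth map $[0,1]\to X$ that is constant near $0$ and near $1$. A \emph{bigon}
$\Gamma:\gamma\Rightarrow\delta$ between two paths from $x$ to $y$ is a smooth
map $\Gamma(t,s)$ on $[0,1]^2$ that equals $x$, $y$, $\gamma(t)$, $\delta(t)$
near the sides $t=0$, $t=1$, $s=0$, $s=1$, respectively. We extend it to all
$s\in\R$ by $\gamma$ and $\delta$, and write $\Gamma_s:=\Gamma(\,\cdot\,,s)$.

Two paths are \emph{thinly homotopic} if a bigon of rank at most one joins
them. A \emph{homotopy of bigons} is a smooth homotopy through bigons,
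stationary near the faces of the cube, that restricts to thin homotopies on
$s=0$ and $s=1$. It is \emph{thin} if it has rank at most two. Points and thin
classes of paths form the groupoid $\cP_1(X)$, and adding thin classes of
bigons gives the 2-groupoid $\cP_2(X)$. A map from these classes to a Lie
group is \emph{smooth} if it is smooth on every smooth family of paths or
bigons parametrized by an open subset of a Euclidean space.

Fix a smooth nondecreasing function $\beta:\R\to[0,1]$ that equals $0$ on
$(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Precomposing a path, or
either variable of a bigon, with $\beta$ does not change its thin class.
Indeed, interpolating linearly between $\beta$ and the identity gives a
homotopy that factors through the interval or the square.

A \emph{crossed module} $(H,G,\tau,\alpha)$ consists of a homomorphism
$\tau:H\to G$ and an action $\alpha$ of $G$ on $H$ by automorphisms, such that
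$\tau(\alpha_g h)=g\tau(h)g^{-1}$ and $\alpha_{\tau(h)}h'=hh'h^{-1}$. The last
identity shows that $\ker\tau$ is central. The associated 2-group has one
object, 1-morphisms $g\in G$, and 2-morphisms $(h,g):g\Rightarrow\tau(h)g$.
Its vertical and horizontal compositions, both read from right to left, are
\begin{equation}\label{eq:laws}
(h',\tau(h)g)\bullet(h,g)=(h'h,g),\qquad
(h',g')\circ(h,g)=(h'\alpha_{g'}(h),g'g).
\end{equation}
We write $p_H(h,g):=h$, and $\cB G$ for $G$ viewed as a one-object groupoid.

\section{Surface holonomy is a lifted path of holonomies}
\label{sec:main}

In this section we recall the path-curvature construction and prove the main
theorem.

Let $G$ be a connected Lie group and let $N\le\pi_1(G)$ be a subgroup. Let
$\tau:H=\tilde G_N\to G$ be the connected covering group with
$\tau_*\pi_1(H)=N$. Two paths in $G$ with the same endpoints are
\emph{$N$-equivalent} if together they form a loop in $N$. In the usual model
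of $H$, its points are the $N$-classes $[p]_N$ of paths $p$ starting at $e$.
In other words,
\begin{equation}\label{eq:class}
[p]_N \text{ is the endpoint of the unique lift of $p$ that starts at $e\in H$.}
\end{equation}
The kernel of $\tau$ is discrete and central, so $G$ acts on $H$ by
conjugating with lifts. This crossed module defines the \emph{covering
2-group} $\BGN$.

\begin{defn}[\cite{Pa}]
Let $F:\cP_1(X)\to\cB G$ be a smooth functor. Its
\emph{\uline{path-curvature}} $K_N(F)$ agrees with $F$ on points and paths,
and assigns to a bigon $\Gamma:\gamma\Rightarrow\delta$ the 2-morphism
\begin{equation}\label{eq:K}
K_N(F)(\Gamma):=\Big(\big[s\mapsto F(\Gamma_s)F(\gamma)^{-1}\big]_N,\;F(\gamma)\Big).
\end{equation}
\end{defn}

At this stage $K_N(F)$ is only a function of bigons. The next proof does not
assume that it is smooth, functorial, or invariant under thin homotopy.

\begin{thm}\label{thm:main}
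Let $X$ be a smooth manifold and let $\Phi:\cP_2(X)\to\BGN$ be any smooth
strict 2-functor. Then $\Phi=K_N(F)$ for exactly one smooth functor
$F:\cP_1(X)\to\cB G$. In particular, the value of $\Phi$ on every bigon is
given by \eqref{eq:K}.
\end{thm}

\begin{proof}
The only candidate for $F$ is the restriction of $\Phi$ to $\cP_1(X)$, which
is a smooth functor. Given a bigon $\Gamma:\gamma\Rightarrow\delta$, consider
its truncations
\begin{equation}\label{eq:trunc}
\Gamma^a(t,s):=\Gamma\big(t,a\beta(s)\big),\qquad a\in\R.
\end{equation}
They form a smooth family of bigons $\Gamma^a:\gamma\Rightarrow\Gamma_a$. Hence
$\Phi(\Gamma^a)=(h(a),F(\gamma))$ for a continuous function $h:\R\to H$. Since
the target of this 2-morphism is $F(\Gamma_a)$, we have
\[
\tau(h(a))=F(\Gamma_a)F(\gamma)^{-1}.
\]
The bigon $\Gamma^0$ is the identity of $\gamma$, so $h(0)=e$. By
\eqref{eq:class}, $h(1)=[a\mapsto F(\Gamma_a)F(\gamma)^{-1}]_N$. Finally,
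$\Gamma^1$ is a reparametrization of $\Gamma$, so
$\Phi(\Gamma)=(h(1),F(\gamma))=K_N(F)(\Gamma)$.
\end{proof}

\begin{rmk}
The surface-ordered integral of \cite{SW2} is shown there to be a smooth
strict 2-functor. Theorem \ref{thm:main} therefore evaluates it for covering
2-groups. No property of that integral enters our proofs.
\end{rmk}

\section{Path-curvature is a boundary term}
\label{sec:converse}

We now show that every smooth functor occurs in Theorem \ref{thm:main}. We
first lift the functor from $G$ to $H$, then express \eqref{eq:K} through this
lift, and finally pass to bundles that need not be trivial.

\subsection{Lifting a functor to the cover}

\begin{lem}\label{lem:lift}
Every smooth functor $F:\cP_1(X)\to\cB G$ has a unique smooth lift
$\tF:\cP_1(X)\to\cB H$, meaning that $\tau\circ\tF=F$.
\end{lem}

\begin{proof}
For a path $\gamma$ and $a\in\R$, put $\gamma^a(t):=\gamma(\beta(a)\beta(t))$.
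This smooth family runs from a constant path at $a=0$ to a reparametrization
of $\gamma$ at $a=1$. By \eqref{eq:class}, a smooth lift must be given by
\[
\tF(\gamma):=\big[a\mapsto F(\gamma^a)\big]_N .
\]
This formula satisfies $\tau\tF(\gamma)=F(\gamma)$ and sends constant paths to
$e$. Three properties remain to be checked.

\emph{Smoothness.} Let $\gamma_u$ be a smooth family, with $u$ in an open ball
$U$. The smooth map $(u,a)\mapsto F(\gamma_u^a)$ on the simply connected
manifold $U\times\R$ equals $e$ on $U\times\{0\}$. It therefore has a smooth
lift to $H$ that equals $e$ on $U\times\{0\}$. At $a=1$ this lift is
$u\mapsto\tF(\gamma_u)$.

\emph{Thin invariance.} If a bigon $\Gamma$ has rank at most one, so do its
truncations \eqref{eq:trunc}. Thus $F(\Gamma_a)$ is independent of $a$. The
continuous function $a\mapsto\tF(\Gamma_a)$ then stays in one discrete fiber
of $\tau$, so it is constant.

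\emph{Composition.} Given $\gamma:x\to y$ and $\delta:y\to z$, shrink both
paths to $y$, using $\delta^a$ and
${}^a\gamma(t):=\gamma\big(1-\beta(a)+\beta(a)\beta(t)\big)$. The function
\[
a\longmapsto \tF(\delta^a\circ{}^a\gamma)^{-1}\,\tF(\delta^a)\,\tF({}^a\gamma)
\]
is continuous, and it takes values in $\ker\tau$ because $F$ is a functor. It
equals $e$ at $a=0$, and hence also at $a=1$.
\end{proof}

\subsection{The boundary formula}

For $a,b\in H$, define the 2-morphism
\[
\langle b,a\rangle:=(ba^{-1},\tau(a)):\tau(a)\Rightarrow\tau(b).
\]
Then $\langle a,a\rangle$ is an identity. Since $\alpha_{\tau(a')}$ is
conjugation by $a'$, the rules \eqref{eq:laws} become
\begin{equation}\label{eq:telescope}
\langle c,b\rangle\bullet\langle b,a\rangle=\langle c,a\rangle,\qquad
\langle b',a'\rangle\circ\langle b,a\rangle=\langle b'b,a'a\rangle .
\end{equation}

\begin{thm}\label{thm:boundary}
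For every smooth functor $F:\cP_1(X)\to\cB G$ and every bigon
$\Gamma:\gamma\Rightarrow\delta$,
\begin{equation}\label{eq:boundary}
K_N(F)(\Gamma)=\big\langle\tF(\delta),\tF(\gamma)\big\rangle .
\end{equation}
Consequently $K_N(F)$ is a smooth strict 2-functor, and $K_N$ is a bijection
from smooth functors $\cP_1(X)\to\cB G$ to smooth strict 2-functors
$\cP_2(X)\to\BGN$.
\end{thm}

\begin{proof}
The path $s\mapsto\tF(\Gamma_s)\tF(\gamma)^{-1}$ starts at $e$ and lifts the
path in \eqref{eq:K}. This proves \eqref{eq:boundary}. The right-hand side of
\eqref{eq:boundary} depends only on the thin classes of $\gamma$ and $\delta$,
and it depends on them smoothly. It preserves identities and both compositions
by \eqref{eq:telescope}. The bijection follows from Theorem \ref{thm:main}.
\end{proof}

Thus $K_N(F)$ is the derivative of $\tF$ in the sense of \cite{SW2}, with
$\tau$ applied to its 1-morphisms. In particular it is trivial on spheres, so
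all magnetic flux comes from the gluing of local trivializations.

\subsection{Transport 2-functors}

Let $\GTor$ be the category of right $G$-torsors, and let $i:\cB G\to\GTor$
send $g$ to the left multiplication $L_g:G\to G$. Following \cite{SW1}, a
functor $\tra:\cP_1(M)\to\GTor$ is a \emph{transport functor} if there are a
surjective submersion $\pi:Y\to M$, a smooth functor
$\triv:\cP_1(Y)\to\cB G$, and a natural isomorphism
$t:\pi^*\tra\Rightarrow i\circ\triv$ such that
$t(y')t(y)^{-1}=L_{g(y,y')}$ for a smooth map $g:Y\times_MY\to G$. Parallel
transport in a principal bundle with connection is of this form.

A \emph{transport 2-functor} \cite{SW4} is defined in the same way, using a
smooth strict 2-functor on $\cP_2(Y)$ and a pseudonatural equivalence $t$.
There are two conditions on the transition data. The transition
transformation, viewed as a functor from $\cP_1(Y\times_MY)$ to squares filled
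by 2-morphisms, must be a transport functor whose structure groupoid consists
of such squares in the structure 2-group. The two modifications expressing the
cocycle identities must be morphisms of transport functors.

The target used in \cite{Pa} is the 2-category $\GTorN$. It is obtained from
$\GTor$ by taking $N$-classes of paths of torsor maps as 2-morphisms, composed
by concatenation and by pointwise composition. Choosing a point in each torsor
identifies these with $N$-classes of paths in $G$, and other choices only
translate the paths. If $\tilde p$ is any lift of a path $p$ in $G$, then
\[
p\longmapsto\langle\tilde p(1),\tilde p(0)\rangle
\]
gives a bijection from $N$-classes to the 2-morphisms of $\BGN$. By
\eqref{eq:telescope}, it turns concatenation into $\bullet$ and pointwise
products into $\circ$. Hence $\GTorN$ is a 2-category, and the inverse
bijection extends $i$ to a strict 2-functor $i_N:\BGN\to\GTorN$ that is
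bijective on 1- and 2-morphisms between the given objects.

\begin{cor}\label{cor:global}
For every transport functor $\tra$, the rule
$K_N(\tra)(\Gamma):=[s\mapsto\tra(\Gamma_s)]_N$ extends $\tra$ to a transport
2-functor $\cP_2(M)\to\GTorN$ with $\BGN$-structure. It is flat, that is,
invariant under all homotopies of bigons.
\end{cor}

\begin{proof}
Consider a smooth family of paths with fixed endpoints. Locally in the
parameter, one subdivision of $[0,1]$ cuts all the paths into pieces lying in
domains of local sections of $\pi$. Then $\tra$ is a product of values of
$\triv$ and $g$, so it varies smoothly. A homotopy of bigons therefore gives a
homotopy of paths of torsor maps with fixed endpoints. Thus $K_N(\tra)$ is
well defined and flat. Vertical and horizontal composition of bigons give
concatenation and pointwise composition, so $K_N(\tra)$ is a strict 2-functor.

By Theorem \ref{thm:boundary}, $K_N(\triv)$ is a smooth strict 2-functor.
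Naturality of $t$ on each slice $\Gamma_s$ shows that $t$ is a strictly
2-natural isomorphism $\pi^*K_N(\tra)\Rightarrow i_N\circ K_N(\triv)$. As in
\cite{Pa}, the transition data are then those of $\tra$. The cocycle
identities hold exactly, so the two modifications are identities. A path
$(\rho_1,\rho_2):z\to z'$ in $Y\times_MY$ is sent to the image under $i_N$ of
the square with sides $g(z)$, $g(z')$, $\triv(\rho_1)$, $\triv(\rho_2)$, filled
by an identity. This square depends smoothly on the path. Hence the transition
functor is a transport functor, trivialized over the identity submersion.
\end{proof}

\section{Holonomy along spheres and magnetic monopoles}
\label{sec:spheres}

We first prove gauge invariance for an arbitrary crossed module, and then
return to covering 2-groups.

\subsection{Gauge invariance}

Let $\cB\mathfrak G$ be the 2-group of any crossed module $(H,G,\tau,\alpha)$.
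Let $\Phi:\cP_2(M)\to\cB\mathfrak G$ be a 2-functor, not necessarily strict or
smooth. Put
\[
q(t,s):=(\sin\pi t\cos2\pi s,\ \sin\pi t\sin2\pi s,\ \cos\pi t)\in S^2 .
\]
A bigon $\Sigma:\gamma\Rightarrow\gamma$ factors as $\hat\Sigma\circ q$, and
$\hat\Sigma:S^2\to M$ is smooth because of the conditions near the sides of
the square.

\begin{defn}
We call $\Sigma$ a \emph{\uline{marking}} of the sphere $\hat\Sigma$. Its
\emph{\uline{holonomy}} is $\hol^\Phi(\Sigma):=p_H\Phi(\Sigma)\in\ker\tau$.
Two spheres are \emph{\uline{thinly homotopic}} if they are joined by a smooth
homotopy $S^2\times[0,1]\to M$ of rank at most two.
\end{defn}

\begin{thm}\label{thm:spheres}
The $\alpha$-orbit of $\hol^\Phi(\Sigma)$ depends only on the thin homotopy
class of $\hat\Sigma$ and the pseudonatural equivalence class of $\Phi$.
\end{thm}

\begin{proof}
Let $\omega:g\Rightarrow g$ and $\omega':g'\Rightarrow g'$ be 2-morphisms of
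$\cB\mathfrak G$. By \eqref{eq:laws} and the centrality of $\ker\tau$:
\begin{enumerate}[(a)]
\item if $\theta\bullet\omega=\omega'\bullet\theta$ for some
$\theta:g\Rightarrow g'$, then $p_H\omega=p_H\omega'$;
\item $p_H(\id_k\circ\omega)=\alpha_k(p_H\omega)$ and
$p_H(\omega\circ\id_k)=p_H\omega$ for all $k\in G$.
\end{enumerate}
Let $\Sigma:\gamma\Rightarrow\gamma$ with $\gamma:x\to y$. A pseudonatural
equivalence $\eta:\Phi\Rightarrow\Phi'$ satisfies
\[
\eta(\gamma)\bullet\big(\id_{\eta(y)}\circ\Phi(\Sigma)\big)
=\big(\Phi'(\Sigma)\circ\id_{\eta(x)}\big)\bullet\eta(\gamma).
\]
By (a) and (b), $\hol^{\Phi'}(\Sigma)=\alpha_{\eta(y)}\hol^\Phi(\Sigma)$.

Now let $J:S^2\times[0,1]\to M$ be a thin homotopy from $\hat\Sigma$ to
$\hat\Sigma'$. Denote the poles by $n_+=q(0,s)$ and $n_-=q(1,s)$. For
$(s,a)\in[0,1]^2$, define the paths
\begin{gather*}
\lambda_a(t):=J\big(n_+,a\beta(t)\big),\qquad
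\mu_a(t):=J\big(n_-,a+(1-a)\beta(t)\big),\\
\sigma_{s,a}(t):=J\big(q(\beta(t),s),a\big),\qquad
W_{s,a}:=\mu_a\circ\sigma_{s,a}\circ\lambda_a .
\end{gather*}
The paths $W_{s,a}$ all have the same endpoints. The map
$(t,s,a)\mapsto W_{s,a}(t)$ factors smoothly through $J$, so it has rank at
most two. Each path $c$ in the square $[0,1]^2$ thus gives a bigon with slices
$W_{c(s)}$. The square is convex, so the thin class of this bigon depends only
on the endpoints of $c$.

Up to reparametrization and constant paths, the edge $a=0$ gives
$\id_{\mu_0}\circ\Sigma$ and the edge $a=1$ gives
$\Sigma'\circ\id_{\lambda_1}$. The edges $s=0$ and $s=1$ give the same bigon
$\Delta$, because $q(t,0)=q(t,1)$. Comparing the two routes along the edges
from $(0,0)$ to $(1,1)$, we obtain
\[
\Delta\bullet(\id_{\mu_0}\circ\Sigma)=(\Sigma'\circ\id_{\lambda_1})\bullet\Delta
\qquad\text{in }\cP_2(M).
\]
Apply $\Phi$, which preserves vertical composition. By (a), the bigons
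$\id_{\mu_0}\circ\Sigma$ and $\Sigma'\circ\id_{\lambda_1}$ have the same
holonomy. The compositors of $\Phi$ are natural, so (a) allows us to compute
these holonomies as if $\Phi$ were strict. Then (b) gives
$\hol^\Phi(\Sigma')=\alpha_{\Phi(\mu_0)}\hol^\Phi(\Sigma)$.
\end{proof}

\begin{rmk}
In \cite{Pa}, holonomy is defined for a transport 2-functor by first applying
an \emph{extraction}. This is a 2-functorial procedure that replaces it by an
equivalent 2-functor with values in a full and faithful copy of
$\cB\mathfrak G$, that is, by a 2-functor $\Phi$ as above. Equivalent
transport 2-functors and equivalent extractions give equivalent $\Phi$. Two
markings of one thin sphere have thinly homotopic underlying spheres by
definition. So Theorem \ref{thm:spheres} contains all three assertions of
\cite[Theorem 3.41]{Pa}.
\end{rmk}

\subsection{Magnetic flux}

Let $H=\tilde G_N$ again. The \emph{magnetic flux} of a transport functor
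$\tra$ through a sphere is defined in \cite{Pa} as the holonomy of
$K_N(\tra)$.

\begin{cor}
The flux through $\hat\Sigma$ is the class of the loop
$s\mapsto\tra(\Sigma_s)\tra(\gamma)^{-1}$ in the abelian group
$\ker\tau\cong\pi_1(G)/N$. It is fixed by $\alpha$, and it does not depend on
the marking or on the choice of gauge.
\end{cor}

\begin{proof}
Choosing a point in each fiber gives a strict 2-functor
$\Phi:\cP_2(M)\to\BGN$ with $i_N\circ\Phi\cong K_N(\tra)$, and its holonomy is
the stated class. The action $\alpha$ is by conjugation, so it fixes the
central subgroup $\ker\tau$ pointwise. The orbits in Theorem
\ref{thm:spheres} are therefore single elements.
\end{proof}

\begin{ex}
Take $M=S^2$ and the bigon $q(\beta(t),\beta(s))$, which sweeps the sphere by
meridians. Transport along the meridian of longitude $\phi$ defines a
clutching function $c(\phi)$ for the bundle. The flux is therefore the class
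of $c$, as observed in \cite{Ba}. If $c(\phi)=\exp_G(\phi\xi)$, then lifting
gives the flux $\exp_H(2\pi\xi)$, where the Lie algebras of $G$ and $H$ are
identified by $\tau$. For $\R\to U(1)$, $x\mapsto e^{2\pi ix}$, and
$c(\phi)=e^{ik\phi}$, the flux is $k$. For $SU(n)\to SU(n)/\mathbb Z_n$ and
$\xi=\frac{ik}{n}\operatorname{diag}(1,\dots,1,1-n)$, it is $e^{2\pi ik/n}$
times the identity matrix. These are the charges computed in \cite{Pa}, up to
the orientation of the sphere.
\end{ex}

\end{document}
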